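\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\textup{\textsf{OPT}}}
\newcommand{\EDF}{\textup{\textsf{EDF}}}
\newcommand{\J}{\mathcal{J}}

\title{A Simpler Proof and a Better Ratio for\\
Online Rent Minimization Under Unit-Size Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Rent Minimization, jobs arrive over time and must meet their
deadlines on machines that are rented for $T$ time units each, using as few
rents as possible. For unit-size jobs, Sun, Yang, and Zhang (2023) proved that
an efficient $6$-competitive algorithm exists. We give a short, self-contained
proof of their theorem, which also lowers the ratio to $5$. The algorithm
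replaces their offline oracle by a counting test. Its cost is bounded by a
direct comparison with the sorted optimal rents, and its feasibility follows
from one integral of the test.
\end{abstract}

\section{Introduction}

In \emph{Machine Minimization}, every job has a release time, a deadline, and a
processing time, and the task is to meet all deadlines with few machines.
\emph{Rent Minimization}, introduced by Saha~\cite{Saha}, models the case where
machines are leased: one rent provides one machine for $T$ time units, and the
cost is the number of rents. It is also the \emph{Calibration} problem of Bender
et al.~\cite{Bender} with an unlimited supply of machines. In the online
version, a job is unknown until its release and no decision can be revoked.

\paragraph{What is known for unit-size jobs?}
With arbitrary processing times, the competitive ratio must grow
logarithmically in the ratio of the longest job to the shortest~\cite{Saha}.
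Unit-size jobs allow a constant. For Online Machine Minimization the best
deterministic constant is $e$, as shown by Devanur et al.~\cite{Devanur} and
implied by earlier work of Bansal et al.~\cite{Bansal}. For Online Rent
Minimization, Chen and Zhang~\cite{ChenZhang} obtained $3e+7\approx15.16$. Sun,
Yang, and Zhang~\cite[Theorem~1]{SYZ} then gave an efficient $6$-competitive
algorithm. We know of no later improvement of their ratio or of their proof.
Their theorem is contained in the following one.

\begin{theorem}\label{thm:main}
Online Rent Minimization with unit-size jobs has a deterministic
polynomial-time algorithm that meets all deadlines and makes at most
$5\cdot\OPT$ rents, where $\OPT$ is the offline optimum.
\end{theorem}

\paragraph{Our techniques.}
The algorithm of~\cite{SYZ} follows an offline oracle that uses rents of length
$3T$, and it opens a batch of six machines for each oracle rent. The oracle is
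shown to be monotone and feasible, and its size is bounded by an exchange
argument on optimal completions of partial solutions. To prove that the batches
suffice, each time interval is cut into geometrically shrinking pieces, supply
and demand are estimated on the pieces, and three classes of batches are
charged separately.

Our proof builds no auxiliary schedule. Each batch gives every time interval a
\emph{credit}, which bounds what one optimal rent could contribute there. We
open a batch when some interval holds more jobs than credit. This forces the
$k$-th optimal rent to start less than $T$ after the $k$-th batch, so there are
at most $\OPT$ batches (Lemma~\ref{lem:cost}), with no exchange argument. The
stopping condition of the test is itself the upper bound on demand that
feasibility needs. Integrating it against $dx/x$ takes the place of the
partition and its estimates, and shows that five machines per batch are enough
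(Lemma~\ref{lem:supply}).

Several ingredients are borrowed. From~\cite{SYZ} we keep the lookahead of $T$,
the batches that are split between times $t$ and $t+T$, and the plan of
charging demand to individual batches. Spreading a job over $[y/e,y]$ with
density $1/x$ is the fractional schedule of Devanur et al.~\cite{Devanur}. The
proof of Lemma~\ref{lem:cost} has the familiar ``greedy stays ahead'' form. What
we add is the credit, capped at $T$, which makes both arguments apply directly.

\paragraph{Extension to the model with delay.}
Chen and Zhang~\cite{ChenZhang} also allow a rent to take $\lambda$ time units
to become active. The reduction that gives the ratio $6(\lambda+1)$
in~\cite{SYZ} applies to our algorithm as well.

\begin{theorem}\label{thm:delay}
With delay $\lambda$ and unit-size jobs whose windows have length at least
$\lambda+1$, there is a polynomial-time $5(\lambda+1)$-competitive algorithm.
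\end{theorem}

\paragraph{Other related works.}
Chuzhoy et al.~\cite{Chuzhoy} study the approximability of offline Machine
Minimization, and Kao et al.~\cite{Kao} gave earlier online bounds for unit-size
jobs. For offline Calibration with unit-size jobs, Bender et al.~\cite{Bender}
give an exact algorithm on one machine and a $2$-approximation on several.
Angel et al.~\cite{Angel} consider calibrations that take time to activate.

\section{Preliminaries}

\paragraph{Rent Minimization.}
An instance consists of an integer $T\ge1$ and a set $\J$ of $n$ jobs. Job $j$
has integers $0\le r_j<d_j$ and needs one \emph{slot} $[t,t+1)$, with $t$ an
integer, inside its \emph{window} $[r_j,d_j)$. A rent starting at an integer
time $s$ gives a machine that is active during $[s,s+T)$ and can run one job
per slot. The least number of rents on which all jobs can be run is
$\OPT=\OPT(\J)\le n$.

\paragraph{Online Rent Minimization.}
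At each integer time $t\ge0$, the algorithm learns the jobs with $r_j=t$. It
may then order rents that start at $t$ or later, and it chooses the jobs to run
in slot $[t,t+1)$.

\paragraph{Notations on Intervals.}
For an interval $W=[r,d)$ with real endpoints, $|W|$ is its length and $\J(W)$
is the set of jobs whose windows lie in $W$. Let $N_t(W)$ be the number of jobs
in $\J(W)$ that are released by time $t$. Given a multiset of rents, the number
$A(W)$ of \emph{active units} in $W$ is the sum of $|W\cap[s,s+T)|$ over all
rents.

\paragraph{Earliest Deadline First (EDF).}
In each slot, $\EDF$ gives the active machines to the waiting jobs in order of
deadline, until it runs out of machines or of jobs. This is an online rule. The
next criterion is standard (see~\cite{Bender,SYZ}); we include its proof.

\begin{lemma}[Feasibility]\label{lem:edf}
If $|\J(W)|\le A(W)$ for every $W=[r,d)$ with integers $0\le r<d$, then $\EDF$
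meets all deadlines.
\end{lemma}

\begin{proof}
Suppose that job $j$ is still waiting at time $d=d_j$. Call a job \emph{urgent}
if its deadline is at most $d$. Call a slot \emph{full} if every machine active
in it runs an urgent job; this includes slots with no active machine. Let
$r\le d$ be the least nonnegative integer such that all slots of $W=[r,d)$ are
full. No urgent job released before $r$ is still waiting at time $r$, because
either $r=0$ or the slot $[r-1,r)$ is not full. So $j$ and the $A(W)$ urgent
jobs run in $W$ are all released at $r$ or later. Hence $r<d$ and
$|\J(W)|>A(W)$, a contradiction.
\end{proof}

\section{The Credit-based Online Algorithm}

The algorithm rents machines in \emph{batches}, opened at times
$t_1\le t_2\le\cdots$. The \emph{credit} of batch $i$ for an interval $W$ is
\[
   c_i(W)=\min\bigl\{\,T,\ |W\cap(-\infty,\,t_i+2T)|\,\bigr\}.
\]
A single rent that ends by time $t_i+2T$ has at most $c_i(W)$ slots inside $W$.

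\begin{algorithm}[ht]
\caption{The online algorithm at time $t$ (initially $k=0$)}\label{alg:online}
\begin{algorithmic}
\While{some $W=[r,d)$ with $d\le t+T$ has $N_t(W)>\sum_{i=1}^{k}c_i(W)$}
  \State $k\gets k+1$ and $t_k\gets t$
  \State Open batch $k$: order $3$ rents starting at $t$ and $2$ rents starting at $t+T$.
\EndWhile
\State Run $\EDF$ in slot $[t,t+1)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Number of batches]\label{lem:cost}
Algorithm~\ref{alg:online} opens at most $\OPT$ batches.
\end{lemma}

\begin{proof}
Let $s_1\le\dots\le s_{\OPT}$ be the start times of the rents in an optimal
solution. We show by induction on $k$ that, if batch $k$ is opened, then
$k\le\OPT$ and $s_k<t_k+T$.

Let $W=[r,d)$ be the interval that triggers batch $k$, so that $d\le t_k+T$ and
$|\J(W)|>\sum_{i<k}c_i(W)$. For $i<k$, the $i$-th optimal rent ends before
$t_i+2T$ by induction, so it runs at most $c_i(W)$ jobs of $\J(W)$. Some job of
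$\J(W)$ therefore runs on an optimal rent of index at least $k$, and that rent
starts before $d$. Thus $k\le\OPT$ and $s_k<d\le t_k+T$.
\end{proof}

In particular, the loop always stops. Its stopping condition says that for
every integer $t\ge0$,
\begin{equation}\label{eq:test}
   N_t(W)\le\sum_{i:\,t_i\le t}c_i(W)
   \qquad\text{for all } W=[r,d) \text{ with } d\le t+T .
\end{equation}

\section{The Competitive Ratio of 5}

It remains to check that the batches provide enough active units.

\begin{lemma}[Enough active units]\label{lem:supply}
The rents of Algorithm~\ref{alg:online} satisfy $|\J(W)|\le A(W)$ for every
$W=[r,d)$ with integers $0\le r<d$.
\end{lemma}

By Lemmas~\ref{lem:edf} and~\ref{lem:supply}, every job meets its deadline. By
Lemma~\ref{lem:cost}, at most $5\cdot\OPT$ rents are made. Together with the
running time in Section~\ref{sec:time}, this proves Theorem~\ref{thm:main}.

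\subsection{Proof of Lemma~\ref{lem:supply}}

Let $\ell=\min\{T,d-r\}$. For $j\in\J(W)$, let
$y_j=\min\{T,d-r_j\}\in(0,\ell]$. For real $x\in(0,\ell]$, define
\[
   G_x=\{j\in\J(W): x\le y_j\le ex\},
   \qquad
   W_x=\begin{cases}[d-ex,\,d)&\text{if } ex<\ell,\\
                    W&\text{if } ex\ge\ell.\end{cases}
\]
Every $j\in G_x$ is released by time $t=\lfloor d-x\rfloor$, since
$d-r_j\ge y_j\ge x$. Its window lies in $W_x$, since $ex<\ell\le T$ forces
$d-r_j=y_j\le ex$. Moreover $t\ge d-\ell\ge\max\{0,d-T\}$, so
\eqref{eq:test} applies to $t$ and $W_x$ and gives
$|G_x|\le\sum_{i:\,t_i\le d-x}c_i(W_x)$.

Job $j$ belongs to $G_x$ exactly when $x\in[y_j/e,\,y_j]$, and
$\int_{y_j/e}^{y_j}dx/x=1$. Therefore
\[
   |\J(W)|=\int_0^{\ell}\frac{|G_x|}{x}\,dx\ \le\ \sum_{i:\,t_i<d}C_i,
   \qquad\text{where}\quad
   C_i=\int_0^{\min\{\ell,\,d-t_i\}}\frac{c_i(W_x)}{x}\,dx .
\]
The integrand of $C_i$ is at most $e$, because
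$c_i(W_x)\le\min\{T,|W_x|\}\le ex$. We finish by showing that batch $i$
provides at least $C_i$ active units in $W$.

\begin{itemize}
\item \textbf{Case 1: $r\le t_i<d$.}
Here $C_i\le e\cdot\min\{T,d-t_i\}$, while the three rents starting at $t_i$
provide $3\cdot\min\{T,d-t_i\}$ active units in $W$.

\item \textbf{Case 2: $t_i<r$.}
Let $U=W\cap(-\infty,t_i+2T)$. As $U\subseteq[t_i,t_i+2T)$, the batch provides
at least $2|U|$ active units in $W$.

For $x\in[\ell/e,\ell]$ we have $c_i(W_x)=c_i(W)\le|U|$, so this range
contributes at most $|U|$ to $C_i$. For $x<\ell/e$, the credit $c_i(W_x)$ is
zero unless the left endpoint $d-ex$ of $W_x$ lies in $U$. Such values of $x$
form a set of length at most $|U|/e$, so they also contribute at most $|U|$.
Hence $C_i\le2|U|$.
\end{itemize}

Summing over the batches gives $|\J(W)|\le A(W)$. \qed

\subsection{A Remark on Running Time}\label{sec:time}

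If $W$ triggers a batch at time $t$, then so does the smallest interval that
contains the windows counted by $N_t(W)$, because shrinking $W$ cannot increase
a credit. It is thus enough to test the $O(n^2)$ intervals from a known release
time to a known deadline. Such a smallest interval violates the test at time
$t$ only if one of its jobs has $\max\{r_j,d_j-T\}=t$; otherwise it would
already violate~\eqref{eq:test} at time $t-1$. So the loop is needed at no more
than $n$ times, and its condition is evaluated at most $n+\OPT\le2n$ times in
total. $\EDF$ can skip the slots in which no job runs. The running time is
therefore polynomial in $n$, even when $T$ and all times are written in binary.

The $O(n^2\log n)$ bound of~\cite{SYZ} can also be matched. With
$F(u)=\sum_{i\le k}\min\{u,t_i+2T\}$, the total credit of $[r,d)$ equals
$F(\min\{d,r+T\})-F(r)$, and prefix sums give the required values of $F$. Sweep
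$r$ downward through the release times, and keep $N_t([r,d))-F(d)$ for all
known deadlines $d\le t+T$ in a segment tree with range addition and range
maximum. For each $r$, one query handles all $d\in(r,r+T]$. Beyond $r+T$ the
credit is constant, so only the largest $d$ matters. Each evaluation of the
loop condition then takes $O(n\log n)$ time.

\section{Online Rent Minimization with Delay}

Now a rent ordered at time $t$ is active during $[t+\lambda,t+\lambda+T)$,
where $\lambda\ge0$ is an integer, and every job has $d_j-r_j\ge\lambda+1$. The
following reduction is from~\cite{ChenZhang,SYZ}. It plays no role in
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Let $\J'$ be $\J$ with every deadline reduced by $\lambda$. Simulate
Algorithm~\ref{alg:online} on $\J'$, and let each rent become active, and each
job run, $\lambda$ time units later than in the simulation. This respects the
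delay, meets the original deadlines, and uses at most $5\cdot\OPT(\J')$ rents.

Delay cannot lower the offline optimum, so it suffices to show that
$\OPT(\J')\le(\lambda+1)\OPT(\J)$. Replace each rent of an optimal solution for
$\J$ by $\lambda+1$ copies, starting $0,1,\dots,\lambda$ units earlier. A job
$j$ that ran at time $u$ now runs at time
$u'=\max\{r_j,u-\lambda\}\le d_j-\lambda-1$, on the copy that starts $u-u'$
units earlier. Jobs on the same copy move by the same amount, so they do not
collide. Finally, a copy that starts before time $0$ can be started at $0$
without losing a used slot.
\end{proof}

\section{Conclusion and Future Work}

A counting test gives a $5$-competitive algorithm for Online Rent Minimization
under unit-size jobs, and two short lemmas establish its cost and its
feasibility. The five machines of a batch match the two cases of
Lemma~\ref{lem:supply}: $\lceil e\rceil=3$ of them serve the intervals in which
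the batch is opened, and two more keep it useful for intervals that begin
later. Can these two roles share machines, so that the ratio drops to $4$? The
question of~\cite{SYZ}, whether renting is strictly harder than Online Machine
Minimization, is also left open.

\end{document}
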